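\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\sign}{\mathrm{sign}}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\KTW}{\mathrm{KTW}}
\newcommand{\ALL}{\mathrm{ALL}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{On the Dimension of Rounding Schemes for Boolean Predicates}
\author{Claude}
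\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generic way to round the standard semidefinite program for a constraint satisfaction problem is to project its vectors onto $d$ Gaussian directions and set each variable according to its bias and its projections. As $d$ grows, such schemes approach the best ratio allowed by unique games hardness. For MAX CUT and MAX 2-SAT, $d=1$ is already optimal.

In this paper, we show that in general no finite $d$ is optimal. We construct a boolean CSP whose optimal ratio is attained by a polynomial time algorithm, while every scheme of dimension $d$ loses $\Omega(d^{-3})$. We also construct approximable predicates of arity $k$ for which dimension $2^{\Omega(k)}$ is needed just to beat a random assignment, although dimension $k+1$ always suffices for weak approximability. A predicate on six variables shows that approximability and weak approximability are different notions. Finally, we answer a question of Huang and Potechin by showing that presidential type predicates with president weight between $\delta_0k$ and $(1-\delta_0)k$ cannot be approximated using only biases, whatever the degree of the rounding scheme.
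\end{abstract}

\section{Introduction}
A constraint satisfaction problem (CSP) asks for an assignment which satisfies as many of a given list of constraints as possible. Raghavendra \cite{Rag} showed that, assuming the unique games conjecture, one semidefinite program (SDP) gives the best possible approximation for every CSP. Designing an approximation algorithm thus comes down to finding a rounding scheme for this SDP.

A basic question is how complicated this scheme has to be. The general schemes of \cite{Rag,RS} use a number of Gaussian vectors which grows as the desired error shrinks. The schemes known to be optimal for specific problems are much simpler. For example, hyperplane rounding \cite{GW} uses one Gaussian vector, and one is also enough for the whole approximability curve of MAX CUT \cite{OW}, for MAX 2-SAT \cite{BHZ}, and for MAX NAE-3-SAT \cite{BHPZ}. Moreover, Khot, Tulsiani, and Worah \cite{KTW} showed that whenever the SDP can be rounded so as to \emph{deviate} from a random assignment on a predicate of arity $k$, this can be done with $k+1$ Gaussian vectors.

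These results suggest that every CSP might have an optimal scheme of some finite dimension, and that a small dimension might always be enough to \emph{beat} a random assignment. In this paper, we show that both statements are false.

\subsection{Definitions}
We start with the notions needed to state the results.

\begin{definition}
A \emph{boolean predicate} of arity $k$ is a function $P:\{-1,1\}^k\to\{0,1\}$, and its \emph{density} is $r_P=\E_x[P(x)]$. For a set $\Gamma$ of predicates, an instance of $\CSP(\Gamma)$ is a list of constraints with nonnegative weights summing to $1$. Each constraint applies a predicate in $\Gamma$ to literals on distinct variables. The \emph{value} of an assignment is the weight of the constraints it satisfies, and $\OPT$ is the largest value.
\end{definition}

\begin{definition}
A predicate $P$ is \emph{approximable} if, for some $\epsilon>0$, a randomized polynomial time algorithm achieves expected value at least $r_P+\epsilon$ on every instance of $\CSP(P)$ with $\OPT\ge1-\epsilon$. It is \emph{weakly approximable} if the same holds when the algorithm may instead achieve expected value at most $r_P-\epsilon$. It is \emph{unique games hard to approximate} if for every $\epsilon>0$ it is unique games hard to tell $\OPT\ge1-\epsilon$ from $\OPT\le r_P+\epsilon$.
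\end{definition}

The standard SDP (see Section~\ref{sec:sdp}) produces unit vectors $v_0,v_1,\dots,v_n$. We call $b_i=v_i\cdot v_0$ the \emph{biases} and $b_{ij}=v_i\cdot v_j$ the \emph{pairwise biases}, and we write $w_i=v_i-b_iv_0$.

\begin{definition}\label{def:scheme}
A \emph{rounding function of dimension $d$} is a measurable function $\psi:[-1,1]\times\R^d\to[-1,1]$. To apply it, draw independent standard Gaussian vectors $u_1,\dots,u_d$, let $g_i=(u_1\cdot w_i,\dots,u_d\cdot w_i)$, and set the variables $x_i\in\{-1,1\}$ independently with means $\psi(b_i,g_i)$. A \emph{rounding scheme of dimension $d$} is a distribution over such functions.
\end{definition}

\begin{remark}
These are the schemes described in \cite[Section 2.2]{HP}. There $\psi$ may also depend on the numbers $u_a\cdot v_0$. Since these are independent of the $g_i$, they can be treated as part of the random choice of $\psi$.
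\end{remark}

\subsection{Our Results}
Our main result is the following. As usual, we ignore the arbitrarily small error which comes from solving the SDP numerically.

\begin{theorem}\label{thm:infinite}
There are boolean predicates $P_1,P_2$ and constants $r,c>0$ such that the following hold for $\CSP(\{P_1,P_2\})$.
\begin{enumerate}
\item A randomized polynomial time algorithm achieves approximation ratio $r$, and every larger ratio is unique games hard.
\item For every $d\ge1$, there is a satisfiable instance with an optimal SDP solution on which every rounding scheme of dimension $d$ has expected value at most $r-c/d^3$.
\end{enumerate}
\end{theorem}

Dimension $\mathrm{poly}(1/\epsilon)$ always suffices to come within $\epsilon$ of the optimal ratio \cite{RS}, so this theorem shows that polynomial dependence on $1/\epsilon$ is necessary. High dimension can also be needed to gain anything at all over a random assignment.

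\begin{theorem}\label{thm:exp}
For every $d\ge2$, there is an approximable predicate $P$ of arity $O(\log d)$ with the following property. On some satisfiable instance of $\CSP(P)$ with an optimal SDP solution, every rounding scheme of dimension $d$ has expected value at most $r_P$.
\end{theorem}

\begin{remark}
In both theorems the scheme may depend on the instance. The lower bounds are unconditional, and they concern the schemes of Definition~\ref{def:scheme}. Our algorithms avoid them by taking tensor squares of the vectors before projecting. A proof of the unique games conjecture has been announced \cite{OAI}. With it, the unique games hardness statements in this paper become NP-hardness statements.
\end{remark}

In contrast to Theorem~\ref{thm:exp}, dimension $k+1$ suffices for weak approximability. The two notions already differ on six variables.

\begin{theorem}\label{thm:sep}
Let $P(x,y,z_1,\dots,z_4)=1$ if either $x=y=1$, or $y=-x$ and $z_1z_2=z_3z_4=x$. Then $P$ is weakly approximable, but it is unique games hard to approximate.
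\end{theorem}

At the other end of the scale, schemes of dimension $0$ see only the biases. Huang and Potechin \cite{HP} used pairwise biases to approximate almost all presidential type predicates, and asked whether this is necessary. We show that it is, provided that the president's weight is not too close to $k$.

\begin{theorem}\label{thm:bias}
For every $\delta_0>0$ there is a $k_0$ such that if $k\ge k_0$, $\delta\in[\delta_0,1-\delta_0]$, and $\delta k+k-1$ is an odd integer, then no rounding scheme which uses only the biases approximates the predicate $\sign(\delta kx_1+\sum_{i=2}^kx_i)$.
\end{theorem}

\subsection{Relationship to Prior Work}
We now compare these results with what was known and credit the ideas which we use.

Khot, Tulsiani, and Worah \cite{KTW} characterized weak approximability in terms of vanishing measures on a polytope. Their argument allows linear combinations of rounding schemes with arbitrary signs, and this is also the setting of \cite{Pot,HP}. For odd predicates, a negative sign can be realized by negating the assignment. Huang and Potechin \cite[Section 2.3]{HP} point out that for other predicates negative signs may be a real obstacle.

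An arXiv version of the work of Khot, Tulsiani, and Worah \cite{KTWa} states that approximability and weak approximability are equivalent, and that every approximable predicate has a scheme of dimension $k+1$. Theorems~\ref{thm:sep} and~\ref{thm:exp} show that these two statements do not hold. The conference version \cite{KTW} characterizes only weak approximability and is not affected. The hardness argument for Theorem~\ref{thm:sep}, which uses one correlated pair whose Fourier coefficient has the unhelpful sign, follows Austrin and H\aa stad \cite{AH}. What we add is a predicate of this kind which is provably weakly approximable.

Dimension has also been studied for Grothendieck's inequality. There, two-dimensional partitions improve on hyperplanes in Krivine's rounding \cite{BMMN}, and $d$-dimensional Krivine schemes are optimal up to $O(1/d)$ \cite{NR}. For boolean 2-CSPs, Austrin \cite{Aus} conjectured that one-dimensional threshold schemes are optimal. I am not aware of an earlier CSP for which all finite dimensions were shown to be suboptimal.

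Our construction builds on the following ideas.
\begin{enumerate}
\item Brakensiek, Huang, Potechin, and Zwick \cite{BHPZ} obtained hardness from an inequality between the second and fourth moments of any rounding scheme. We use an inequality whose constant depends on the dimension. The fourth order trace in it is the quantity in the fourth moment theorem of Nualart and Peccati \cite{NP}.
\item Tensoring the vectors before projecting them goes back to Krivine \cite{Kri}.
\item Potechin \cite{Pot} built a hard predicate around a small core by adding variables which enforce its structure. Our added variables form a Hadamard code. Its pairwise independence is used as in \cite{AM}, and its linear relations are used in the spirit of \cite{BLR}.
\end{enumerate}

Finally, \cite[Theorem 5.1]{HP} rules out bias-only schemes of bounded degree for $\delta\in(\delta_0,1-4/k]$. Theorem~\ref{thm:bias} removes the bound on the degree for $\delta\le1-\delta_0$. As in that proof, we exploit the fact that the president's Fourier coefficient is exponentially larger than a citizen's.

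\section{Techniques for Analyzing Rounding Schemes}
In this section, we reduce the analysis of a scheme to a calculation on one constraint. Throughout, we identify a function on $\{-1,1\}^k$ with its multilinear Fourier expansion $H=\sum_I\hat H_Ix_I$.

\subsection{The Standard SDP}\label{sec:sdp}
The \emph{point} of a distribution on $\{-1,1\}^k$ is the vector $\zeta$ of its moments $b_i=\E[x_i]$ and $b_{ij}=\E[x_ix_j]$. Let $\ALL_k$ be the polytope of all points, and let $\KTW_P$ be the polytope of points of distributions on solutions of $P$.

The standard SDP has unit vectors $v_0,\dots,v_n$, and the negation of $x_i$ is represented by $-v_i$. For each constraint it chooses $a\in[0,1]$ such that the biases and pairwise biases of the constraint's literals form a point
\begin{equation}\label{eq:sdp}
\zeta=a\zeta'+(1-a)\zeta'',\qquad \zeta'\in\KTW_P,\quad \zeta''\in\ALL_k.
\end{equation}
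It maximizes the weighted average of the numbers $a$. Its optimum is at least $\OPT$. We use the following result.

\begin{theorem}[Raghavendra \cite{Rag}]\label{thm:rag}
Suppose that for every $\epsilon>0$ some instance of $\CSP(P)$ has SDP value at least $1-\epsilon$ and $\OPT\le r_P+\epsilon$. Then $P$ is unique games hard to approximate.
\end{theorem}

\subsection{The Value of a Scheme at a Point}
Given a point $\zeta$, let $\Sigma_{ij}=b_{ij}-b_ib_j$ and $\Sigma_{ii}=1-b_i^2$. The projections $g_1,\dots,g_k\in\R^d$ are centered Gaussians whose $d$ coordinates are independent, each with covariance matrix $\Sigma$. For a multilinear polynomial $H$, we write
\[
H[\psi,\zeta]=\E\big[H(\psi(b_1,g_1),\dots,\psi(b_k,g_k))\big],
\]
and we use the same notation for a scheme in place of $\psi$. We call $\psi$ \emph{odd} if $\psi(-b,-g)=-\psi(b,g)$. An odd $\psi$ satisfies a constraint with point $\zeta$ with probability $P[\psi,\zeta]$.

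We say that variable $i$ is \emph{isolated} at $\zeta$ if $b_i=0$ and $b_{ij}=0$ for all $j\ne i$. In this case, for odd $\psi$, the quantity $\psi(b_i,g_i)$ has mean zero and is independent of the others. Hence every monomial containing an isolated variable has value zero.

\begin{lemma}\label{lem:instance}
For every $\zeta\in\KTW_P$, there is a satisfiable instance $\Phi_\zeta$ with an optimal SDP solution on which every rounding function $\psi$ has expected value $P[\psi^o,\zeta]$, where $\psi^o(b,g)=\frac12(\psi(b,g)-\psi(-b,-g))$.
\end{lemma}
\begin{proof}
Take one constraint $P(s_1x_1,\dots,s_kx_k)$ on fresh variables for each $s\in\{-1,1\}^k$, and choose vectors which give its literals the point $\zeta$. The $i$th literal then has mean $s_i\psi(s_ib_i,s_ig_i)$. Averaging over $s$ and using multilinearity replaces this by $\psi^o(b_i,g_i)$.
\end{proof}

The next lemma is a standard construction, which we give in the appendix.

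\begin{lemma}\label{lem:hard}
Let $\zeta\in\KTW_P$ have $|b_i|<1$ for all $i$. If $P[\psi,\zeta]\le r_P$ for all odd $\psi$ of all dimensions, then $P$ is unique games hard to approximate.
\end{lemma}

\subsection{Two Rounding Schemes}
Our algorithms for Theorems~\ref{thm:infinite} and~\ref{thm:exp} combine the following two schemes.

\begin{definition}
Let $h(x)=(8\sin2x-\sin4x)/12$, so that $h(x)=x+O(x^5)$ and $|h|\le3/4$.
\begin{enumerate}
\item For $0<\epsilon\le1/16$, the \emph{linear scheme} $\cL_\epsilon$ draws $g_0$ from $\{-\sqrt3,0,\sqrt3\}$ with probabilities $\frac16,\frac23,\frac16$. It then applies the one-dimensional function $\psi(b,g)=\epsilon g_0b+h(\epsilon g)$.
\item The \emph{tensor scheme} $\cT$ draws a standard Gaussian vector $u$, computes $Z_i=u\cdot(w_i\otimes w_i)$, and sets the $x_i$ independently with means $\frac12b_i^3\sin Z_i$.
\end{enumerate}
\end{definition}

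Both schemes run in polynomial time, respect negation, and use means in $[-7/8,7/8]$. The tensor scheme is not of the form in Definition~\ref{def:scheme}. Its Gaussians have covariances $\E[Z_iZ_j]=\Sigma_{ij}^2$.

\begin{lemma}\label{lem:smooth}
For multilinear $H$, the values $H[\cT,\zeta]$ and $H[\cL_\epsilon,\zeta]$ are given by entire functions of $\zeta$ and of $(\epsilon,\zeta)$ respectively. Moreover,
\[
H[\cL_\epsilon,\zeta]=\hat H_\emptyset+\epsilon^2\sum_{i<j}\hat H_{ij}b_{ij}+\epsilon^4\sum_{i<j<l<m}\hat H_{ijlm}(b_{ij}b_{lm}+b_{il}b_{jm}+b_{im}b_{jl})+O(\epsilon^6).
\]
\end{lemma}
\begin{proof}
Write the sines as complex exponentials. Each value becomes a finite sum of polynomials times exponentials of polynomials, which proves the first claim. Negating $g_0$ and all $g_i$ shows that monomials of odd degree have value zero under $\cL_\epsilon$. The mean of $x_i$ is $\epsilon(g_0b_i+g_i)+O(\epsilon^5)$, and the first four moments of $g_0$ are those of a standard Gaussian. The expansion now follows from Wick's formula.
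\end{proof}

\subsection{Proof of Theorem~\ref{thm:sep}}
The Fourier expansion of the predicate is
\[
P=\frac38+\frac{x+y}4+\frac{xy}8+\frac{(x-y)(z_1z_2+z_3z_4)}8+\frac{(1-xy)z_1z_2z_3z_4}8.
\]
Let $\zeta$ be the point of the uniform distribution on the eight solutions with $y=-x$. All biases are zero and every $z_i$ is isolated. Hence for every odd $\psi$,
\[
P[\psi,\zeta]=\frac38-\frac18\E[\psi(0,g)^2]\le\frac38.
\]
By Lemma~\ref{lem:hard}, $P$ is unique games hard to approximate.

On the other hand, $x+y-xy$ equals $1$ on every solution and is always at least $-3$. If the SDP value is at least $7/8$, then the average of $b_x+b_y-b_{xy}$ over the constraints is at least $1/2$. We have two cases.
\begin{itemize}
\item The average of $b_x+b_y$ is at least $1/4$. Then $\psi(b,g)=\epsilon b$ has value at least $\frac38+\frac{\epsilon}{16}-O(\epsilon^2)$.
\item The average of $b_{xy}$ is at most $-1/4$. Then $\cL_\epsilon$ has value at most $\frac38-\frac{\epsilon^2}{32}+O(\epsilon^4)$.
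\end{itemize}
Taking $\epsilon$ to be a small constant shows that $P$ is weakly approximable. \qed

\section{Techniques for Forcing High Dimension}
In this section, we construct the predicates for Theorems~\ref{thm:infinite} and~\ref{thm:exp}.

\subsection{High Level Overview}
Our strategy is as follows.
\begin{enumerate}
\item We define two statistics $R(\psi)$ and $\kappa(\psi)$ of a rounding function. In dimension $d$, they satisfy $\kappa\ge R^2/(4d)$ whenever $R\ge0$. The tensor scheme has $R>0$ and $\kappa=0$.
\item Given a suitable polynomial $Q$ in $R$ and $\kappa$, we build a predicate with a special point $\zeta_0$ at which every odd $\psi$ has value exactly $r_P+Q(\psi)/8$.
\item We show that the linear scheme beats a random assignment at every other point of $\KTW_P$, by an amount at least quadratic in the distance from $\zeta_0$. Thus only $\zeta_0$ is hard to round.
\item For Theorem~\ref{thm:infinite}, one predicate penalizes $\kappa>0$ and the other requires $R>0$. For Theorem~\ref{thm:exp}, a single predicate does both.
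\end{enumerate}

\subsection{Two Statistics of a Rounding Function}
Let $t=1/64$. We use two kinds of distributions, in which every variable has bias $1/2$.
\begin{itemize}
\item For $c\in\{0,\pm t,\pm2t\}$, a \emph{$c$-pair} consists of two variables with covariance $c$.
\item For $s\in\{-1,1\}^4$, an \emph{$s$-cycle} consists of four variables $y_i$, $i\in\mathbb Z_4$, with $\Sigma_{i,i+1}=s_it$ and $\Sigma_{i,i+2}=0$.
\end{itemize}
To obtain such a distribution on $j\in\{2,4\}$ variables, add $2^{-j}\sum_{i<i'}\Sigma_{ii'}y_iy_{i'}$ to the probability of $y$ under the product distribution with biases $1/2$. The resulting probabilities are nonnegative dyadic rationals. Let $Y_c$ and $Y_s$ denote the product of the variables in a $c$-pair and in an $s$-cycle.

\begin{definition}
An \emph{$R$-block} consists of five independent pairs, one for each $c$. A \emph{$\kappa$-block} consists of sixteen independent cycles, one for each $s$. On these blocks we define the polynomials
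\[
R=4(Y_t+Y_{-t})-\frac{Y_{2t}+Y_{-2t}}2-7Y_0,\qquad \kappa=\frac1{16}\sum_ss_1s_2s_3s_4Y_s.
\]
We write $R(\psi)$ and $\kappa(\psi)$ for their values at the points of these distributions.
\end{definition}

\begin{lemma}\label{lem:stats}
Write $R_+=\max(R,0)$.
\begin{enumerate}
\item If $\psi$ has dimension $d\ge1$, then $R(\psi)\le1$ and $\kappa(\psi)\ge R_+(\psi)^2/(4d)$.
\item Every rounding function used by $\cL_\epsilon$ has $R=\kappa=0$.
\item The tensor scheme has $R>0$ and $\kappa=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F(z)=\psi(\frac12,\frac{\sqrt3}2z)$ for a standard Gaussian $z\in\R^d$, and let $W_j\le1$ be the squared norm of the degree $j$ part of its Hermite expansion. Covariance $t$ corresponds to correlation $\rho=1/48$. Since $\E[F(z)F(z')]=\sum_j\varrho^jW_j$ when $z$ and $z'$ have correlation $\varrho$, we get
\begin{equation}\label{eq:R}
R(\psi)=\sum_{j\ge2\text{ even}}(8-2^j)\rho^jW_j\le4\rho^2W_2\le1.
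\end{equation}

To compute $\kappa$, write the normalized Gaussians of an $s$-cycle as
\[
z_i=\sqrt\rho\,(\gamma_{i-1}+s_i\gamma_i)+\sqrt{1-2\rho}\,\xi_i,
\]
where the $\gamma_i$ and $\xi_i$ are independent standard Gaussians in $\R^d$. Define
\[
K(\gamma,\gamma')=\E_\xi\big[F(\sqrt\rho\,(\gamma+\gamma')+\sqrt{1-2\rho}\,\xi)\big].
\]
This bounded symmetric kernel is a self-adjoint Hilbert--Schmidt operator on Gaussian $L^2$. The value of $Y_s$ is $\E\prod_iK(\gamma_{i-1},s_i\gamma_i)$. Averaging against $s_1s_2s_3s_4$ replaces each factor by its odd part in the second argument. If $\Pi$ is the projection onto odd functions, this gives
\[
\kappa(\psi)=\tr\big((K\Pi)^4\big)=\tr\big((\Pi K\Pi)^4\big)\ge\tr(A^4),
\]
where the $d\times d$ matrix $A$ is the compression of $K$ to the linear functions. For $z=\sqrt\rho\,(\gamma+\gamma')+\sqrt{1-2\rho}\,\xi$, we have $\E[\gamma\gamma'^{T}\mid z]=\rho(zz^T-I)$. Hence $A=\rho\,\E[F(z)(zz^T-I)]$ and $\tr(A^2)=2\rho^2W_2$. By Cauchy--Schwarz and \eqref{eq:R},
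\[
\tr(A^4)\ge\frac{\tr(A^2)^2}d=\frac{4\rho^4W_2^2}d\ge\frac{R_+(\psi)^2}{4d}.
\]

For item 2, $F$ is a constant plus an odd function. Thus $W_j=0$ for even $j\ge2$, and $K$ maps odd functions to even functions, so $\Pi K\Pi=0$.

For item 3, the covariances of the $Z_i$ in an $s$-cycle do not depend on $s$, so $\kappa=0$. The value of $Y_c$ is $2^{-8}e^{-9/16}\sinh(c^2)$, so $R$ is a positive multiple of $8\sinh(t^2)-\sinh(4t^2)>0$.
\end{proof}

From now on, let $y$ consist of seven $R$-blocks and three $\kappa$-blocks, all independent, and let $\nu$ be its distribution. We write $R^j$ and $\kappa^j$ for the product of the corresponding polynomial over $j$ different blocks. By independence, their values are $R(\psi)^j$ and $\kappa(\psi)^j$. We will use the polynomials
\[
Q_1=-\mu\kappa^3,\qquad Q_2=\mu R^3,\qquad Q_3=\mu\left(\frac{R^7}{(4d)^3}-\kappa^3\right),
\]
where $\mu=2^{-31}$ and $d$ is a power of two. Each is bounded by $1/4$ on the cube and has only monomials of degree at least $6$.

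\subsection{Turning a Polynomial into a Predicate}
Since $\nu$ is dyadic, we can write $y=y(\alpha)$ for a uniform $\alpha\in\F_2^a$, where $a\ge1$ is an absolute constant. For an integer $q$, let $G=\F_2^q\times\F_2^a$. We add an \emph{auxiliary variable} $x_{\sigma,\chi}$ for each $(\sigma,\chi)\in G$ with $\sigma\ne0$.

\begin{definition}
For $(\beta,\alpha)\in G$, the corresponding \emph{codeword} is the assignment
\[
y=y(\alpha),\qquad x_{\sigma,\chi}=(-1)^{\sigma\cdot\beta+\chi\cdot\alpha}.
\]
We let $\zeta_0$ be the point of a uniformly random codeword.
\end{definition}

At $\zeta_0$, the variables $y$ have the moments of $\nu$ and every auxiliary variable is isolated. Fix distinct nonzero $\sigma_1,\dots,\sigma_4\in\F_2^q$ and a nonzero $\chi_*\in\F_2^a$, and define
\[
p_j=(-1)^jx_{\sigma_j,0}\,x_{\sigma_j,\chi_*},\qquad \ell=p_1+p_2+p_3+p_4.
\]
Every codeword has $\ell=0$. A \emph{linearity test} is a polynomial
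\[
C(x)=\sum_{\xi\in G\setminus\{0\}}x_{\xi_1}x_{\xi_2}x_{\xi_3}x_{\xi_4},
\]
where for each $\xi$ the indices $\xi_1,\dots,\xi_4$ are distinct and $\xi_1+\xi_2=\xi_3+\xi_4=\xi$. The following lemma is proved in the appendix.

\begin{lemma}\label{lem:embed}
There is an absolute constant $C_0$ with the following property. Let $Q(y)$ take values in $[-\frac14,\frac14]$ which are multiples of $2^{-m_0}$, and let $2^q\ge C_0(m_0+1)$. Then there are a predicate $P(y,x)$ and a linearity test $C$ such that:
\begin{enumerate}
\item Every codeword is a solution of $P$, and every other solution has $\ell\ge2$.
\item For constants $r,c_1,c_2>0$ which depend only on $q$,
\[
P=r+c_1\ell+c_2C+\frac Q8+\frac{\ell Q}{16}+J,
\]
where every monomial of $J$ contains at least three auxiliary variables.
\item $\sum_{|I|=4}|\hat J_I|\le c_2/6$.
\end{enumerate}
\end{lemma}

\section{Proofs of Theorems~\ref{thm:infinite} and~\ref{thm:exp}}
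In this section, $P$ is the predicate which Lemma~\ref{lem:embed} gives for one of $Q_1,Q_2,Q_3$, so $r_P=r$. We first evaluate our schemes on $\KTW_P$ and then deduce the two theorems.

\subsection{Evaluating the Rounding Schemes}
Since the auxiliary variables are isolated at $\zeta_0$, every odd $\psi$ satisfies
\begin{equation}\label{eq:special}
P[\psi,\zeta_0]=r+Q(\psi)/8.
\end{equation}
Let $\ell(\zeta)$ be the expectation of $\ell$ at the point $\zeta$. It is a linear function which is nonnegative on $\KTW_P$ and vanishes at $\zeta_0$. We measure the distance from $\zeta_0$ by
\[
D(\zeta)=\ell(\zeta)+\|\zeta-\zeta_0\|^2.
\]

\begin{definition}
A smooth function of $\zeta$ is \emph{flat} if it vanishes at $\zeta_0$ and its gradient there is a multiple of the gradient of $\ell$.
\end{definition}

By Taylor's theorem, a flat function is $O(D(\zeta))$ on $\KTW_P$. The implied constant depends only on $P$ and on a bound for the first two derivatives of the function.

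\begin{lemma}\label{lem:flat}
The function $P[\cL_\epsilon,\zeta]-r$ is flat. If $Q=Q_1$, then $P[\cT,\zeta]-r$ is also flat.
\end{lemma}
\begin{proof}
Use the coordinates $b_i$ and $\Sigma_{ij}$ for $i<j$. At $\zeta_0$ the matrix $\Sigma$ is strictly diagonally dominant, so it remains a covariance matrix when one coordinate is slightly perturbed. Such a perturbation touches at most two variables. We consider the terms of $P$ under $\cL_\epsilon$, conditioned on $g_0$.
\begin{itemize}
\item A monomial of $C$ or $J$ has at least three auxiliary variables. One of them stays isolated, so the value stays zero.
\item Each term of $Q$ or $\ell Q$ is a product involving at least three blocks. One block is untouched and independent of everything else. Its factor has value zero by Lemma~\ref{lem:stats}, so the product stays zero.
\item The value of $p_j$ stays zero unless the perturbed coordinate is the covariance of its own two variables. The derivative in that coordinate is $(-1)^j$ times a number which does not depend on $j$.
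\end{itemize}
This proves the first claim.

Under $\cT$, a monomial containing an auxiliary variable has the cube of that variable's bias as a factor. Its value and gradient therefore vanish at $\zeta_0$. Since $\cT$ has $\kappa=0$, the argument with blocks applies to $Q_1$.
\end{proof}

\begin{lemma}\label{lem:growth}
For every sufficiently small $\epsilon>0$, there is a $c>0$ such that $P[\cL_\epsilon,\zeta]\ge r+cD(\zeta)$ for all $\zeta\in\KTW_P$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:smooth},
\[
P[\cL_\epsilon,\zeta]-r=\epsilon^2c_1\ell(\zeta)+\epsilon^4A_4(\zeta)+\epsilon^6A'(\epsilon,\zeta),
\]
where $A'$ is smooth and $A_4$ comes from the degree $4$ monomials of $c_2C+J$. The left side is flat for every $\epsilon$. Hence so are its Taylor coefficients in $\epsilon$ and the remainder $A'(\epsilon,\cdot)$. In particular, $|A'|=O(D)$ uniformly in $\epsilon$.

First let $\zeta'$ be the point of a distribution on codewords, viewed as a distribution on $G$. Let $\theta_\xi$ be the expectation of the character indexed by $\xi$, and let $B^2=\sum_{\xi\ne0}\theta_\xi^2$. Each coordinate of a point is the expectation of a $\pm1$-valued function on $G$. By Parseval and Cauchy--Schwarz, each coordinate of $\zeta'-\zeta_0$ is at most $B$ in absolute value. We bound the two parts of $A_4(\zeta')$.
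\begin{itemize}
\item For the monomial of $C$ indexed by $\xi$, the three products in Lemma~\ref{lem:smooth} are squares, and one of them is $\theta_\xi^2$. Thus $c_2C$ contributes at least $c_2B^2$.
\item In a degree $4$ monomial of $J$, every pair of variables includes an auxiliary one, so its pairwise bias is zero at $\zeta_0$. Thus $J$ contributes at least $-3B^2\cdot c_2/6$.
\end{itemize}
It follows that $A_4(\zeta')\ge c_2B^2/2\ge c'\|\zeta'-\zeta_0\|^2$ for some $c'>0$.

A general $\zeta\in\KTW_P$ comes from a distribution which puts mass at most $\ell(\zeta)/2$ outside the codewords. It is therefore within $O(\ell(\zeta))$ of such a point $\zeta'$, which gives $A_4(\zeta)\ge c'\|\zeta-\zeta_0\|^2-O(\ell(\zeta))$. Altogether,
\[
P[\cL_\epsilon,\zeta]-r\ge\big(c_1\epsilon^2-O(\epsilon^4)\big)\ell(\zeta)+\big(c'\epsilon^4-O(\epsilon^6)\big)\|\zeta-\zeta_0\|^2.\qedhere
\]
\end{proof}

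\begin{corollary}\label{cor:mix}
Let $\cS$ run $\cT$ with probability $\theta$ and $\cL_\epsilon$ otherwise. Suppose that $\epsilon>0$ is sufficiently small and that $\theta>0$ is sufficiently small in terms of $\epsilon$.
\begin{enumerate}
\item If $Q=Q_1$, then $P[\cS,\zeta]\ge r$ on $\KTW_P$.
\item If $Q\in\{Q_2,Q_3\}$, then there is a $\tau>0$ such that $P[\cS,\zeta]\ge r+\tau$ on $\KTW_P$.
\end{enumerate}
\end{corollary}
\begin{proof}
In the first case, $P[\cT,\zeta]\ge r-O(D(\zeta))$ by Lemma~\ref{lem:flat}, and Lemma~\ref{lem:growth} absorbs this loss. In the second case, $P[\cT,\zeta_0]>r$ by Lemma~\ref{lem:stats}. So $\cT$ has a fixed advantage in a neighborhood of $\zeta_0$, where $\cL_\epsilon$ loses nothing. Outside this neighborhood, $\cL_\epsilon$ has a fixed advantage, which dominates for small $\theta$.
\end{proof}

Since $P[\cS,\cdot]$ is smooth, there is a constant $\Lambda$ such that for every decomposition \eqref{eq:sdp},
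\begin{equation}\label{eq:lip}
P[\cS,\zeta]\ge P[\cS,\zeta']-\Lambda(1-a).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:exp}}
We may assume that $d$ is a power of two. Take $Q=Q_3$. Its values are multiples of $2^{-m_0}$ with $m_0=O(\log d)$, so we can take $2^q=O(\log d)$. The arity of $P$ is then $O(\log d)$.

By Corollary~\ref{cor:mix} and \eqref{eq:lip}, the scheme $\cS$ has expected value at least $r+\tau-\Lambda\eta$ whenever $\OPT\ge1-\eta$. Thus $P$ is approximable.

If $\psi$ has dimension $d$, then Lemma~\ref{lem:stats} gives
\[
R(\psi)^7\le R_+(\psi)^6\le(4d)^3\kappa(\psi)^3.
\]
Hence $Q_3(\psi)\le0$. By \eqref{eq:special} and Lemma~\ref{lem:instance}, no scheme of dimension $d$ has expected value above $r$ on $\Phi_{\zeta_0}$. \qed

\subsection{Proof of Theorem~\ref{thm:infinite}}
Let $P_1$ and $P_2'$ be the predicates for $Q_1$ and $Q_2$, built with the same $q$. They have the same density $r$. Choose $\cS$, $\tau$ and $\Lambda$ which work for both, and choose $\lambda\in(0,1]$ with $\lambda\Lambda\le r$. Finally, take $j\ge3$ with $(15/16)^j\le\lambda\tau$, add $j$ new variables $z$, and define
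\[
P_2(y,x,z)=P_2'(y,x)\cdot\one[z\ne(1,\dots,1)].
\]
The density of $P_2$ is $(1-2^{-j})r$, which is slightly less than $r$.

\paragraph{The optimal ratio.}
Run $\cS$ with probability $\lambda$, and otherwise output a uniformly random assignment. Consider a constraint with SDP value $a$.

If its predicate is $P_1$, then by Corollary~\ref{cor:mix} and \eqref{eq:lip} it is satisfied with probability at least $r-\lambda\Lambda(1-a)\ge ra$.

If its predicate is $P_2$, then dropping the coordinates involving $z$ gives a decomposition \eqref{eq:sdp} for $P_2'$ with the same $a$. So $P_2'$ holds with probability at least $ra+\lambda\tau$. All means lie in $[-7/8,7/8]$, so $z=(1,\dots,1)$ with probability at most $(15/16)^j\le\lambda\tau$. This constraint is therefore also satisfied with probability at least $ra$.

Summing over the constraints, the expected value is at least $r\cdot\OPT$.

Conversely, $\kappa(\psi)\ge0$ in every dimension, so $P_1[\psi,\zeta_0]\le r$ for every odd $\psi$. By Lemma~\ref{lem:hard}, every ratio larger than $r$ is unique games hard.

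\paragraph{Schemes of dimension $d$.}
Let $\zeta_1\in\KTW_{P_2}$ be the point of a uniform codeword together with an independent uniform $z$ satisfying $z_1\cdots z_j=-1$. The variables $z_i$ are isolated at $\zeta_1$. Take the disjoint union of $\Phi_{\zeta_0}$ for $P_1$ with weight $1-\omega$ and $\Phi_{\zeta_1}$ for $P_2$ with weight $\omega\le1/2$.

Let $\psi$ have dimension $d$, and put $X=R_+(\psi^o)^3$. Lemma~\ref{lem:stats} gives $\kappa(\psi^o)^3\ge X^2/(64d^3)$. By \eqref{eq:special}, the expected value of $\psi$ is
\begin{align*}
(1-\omega)\Big(r-\frac\mu8\kappa(\psi^o)^3\Big)+\omega(1-2^{-j})\Big(r+\frac\mu8R(\psi^o)^3\Big)
&\le r-\omega r2^{-j}+\frac\mu8\Big(\omega X-\frac{X^2}{128d^3}\Big)\\
&\le r-\omega r2^{-j}+4\mu\omega^2d^3.
\end{align*}
Taking $\omega=r2^{-j-3}/d^3$ and using $\mu\le1$, this is at most $r-r^22^{-2j-4}/d^3$. \qed

\begin{remark}
One can also fix a finite partition of $[-1,1]\times\R^d$ and pick the best assignment which is constant on its cells after seeing the Gaussians, in the style of \cite{RS}. This does not help. Take many disjoint copies of our instances, with the vectors $w_i$ of different copies orthogonal. There are finitely many assignments to the cells, so by the law of large numbers the same bounds hold up to $o(1)$.
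\end{remark}

\section{The Necessity of Pairwise Biases}
In this section, we prove Theorem~\ref{thm:bias}. Write $w=\delta k$ and $n=k-1$. It is convenient here to let $P=\sign(wx_1+\sum_{i\ge2}x_i)$ take the values $\pm1$. We call $x_1$ the president and the other variables citizens. Let $\cB\subseteq[-1,1]^k$ be the convex hull of the solutions of $P$.

Following \cite{HP}, a scheme which uses only the biases is described by functions $f_1,\dots,f_k$, where $f_a:[-1,1]^a\to\R$ is symmetric and is odd in each argument. It approximates $P$ if
\[
\val(b)=\sum_{I\ne\emptyset}\hat P_I\,f_{|I|}\big((b_i)_{i\in I}\big)
\]
is positive on all of $\cB$. We prove the theorem in the following form.

\begin{theorem}\label{thm:bias2}
Under the assumptions of Theorem~\ref{thm:bias}, there is a finitely supported distribution on $\cB$ under which $\val$ has expectation zero for every choice of $f_1,\dots,f_k$.
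\end{theorem}

\begin{remark}
This is a vanishing measure in the sense of \cite{KTW}. By their characterization, $\CSP(P)$ has $(1-o(1),\frac12+o(1))$ integrality gaps for a super-constant number of rounds of the Sherali--Adams hierarchy.
\end{remark}

Fix $\epsilon=1/m$, where $m\ge5/\delta_0^2$ is an integer depending only on $\delta_0$. The idea is to trade a president of bias $\epsilon$ for citizens of bias $1$, and then to trade these for citizens of bias $\epsilon$, while all terms of higher degree cancel. The \emph{margin} of $b$ is $wb_1+\sum_{i\ge2}b_i$.

\begin{lemma}\label{lem:member}
For large $k$, if $|b_1|\le\epsilon$, at most $\epsilon k+2$ citizens have negative bias, and the margin of $b$ is at least $1$, then $b\in\cB$.
\end{lemma}
\begin{proof}
Let $\lambda=(1+b_1)/2$ and let $b'$ be the vector of the citizens' biases. It suffices to write $b'=\lambda b^++(1-\lambda)b^-$ with $b^\pm\in[-1,1]^n$ and $\sum_ib_i^\pm\ge1\mp w$. Indeed, since $w+n$ is odd, these two regions are polytopes with $\pm1$ vertices.

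If $\sum_ib_i'\ge w+1$, take $b^\pm=b'$. Otherwise, start with $b_i^-=\min(1,\frac{b_i'+\lambda}{1-\lambda})$, for which $b^+$ lies in the cube. We have $b_i^-\ge1-2\epsilon$ whenever $b_i'\ge0$, so $\sum_ib_i^-\ge n-4\epsilon k-4\ge w+1$. Move $b^-$ toward $b'$ until its sum equals $w+1$. The condition on the margin then gives $\sum_ib_i^+\ge1-w$.
\end{proof}

A \emph{combination} is a finite list of points of $\cB$ with nonnegative weights, and its value is the weighted sum of $\val$. Fix magnitudes $m_i$ for some of the coordinates, set the remaining biases to zero, and let $V(s)=\val((s_im_i)_i)$. For $s_i\in\{-1,0,1\}$, this is a multilinear polynomial in $s$, and it is odd because $P$ is odd.

We call a function $\phi$ on the cube of signs \emph{available} if some combination has value $\E_s[\phi(s)V(s)]$ for all $f_1,\dots,f_k$. We use three observations.
\begin{itemize}
\item Available functions form a convex cone, and availability depends only on the odd part of $\phi$.
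\item The indicator of a subcube is available if the center of the subcube gives a point of $\cB$. For all subcubes below, this follows from Lemma~\ref{lem:member} once we check the margin.
\item If $\sum_ic_is_i$ is available, then some combination has value $\sum_ic_i\hat P_{\{i\}}f_1(m_i)$.
\end{itemize}

For $s\in\{-1,1\}^N$, write $S=\sum_is_i$ and $\varsigma=\sign(S)\in\{-1,0,1\}$, and define
\[
U_{N,L}(s)=2^L\binom{(N+S)/2}{L}\Big/\binom NL.
\]
This is a nonnegative combination of indicators of subcubes which fix $L$ coordinates to $1$. Let $U^e$ and $U^o$ be its even and odd parts, and let $\hat P_C$ be the Fourier coefficient of one citizen.

\begin{lemma}\label{lem:trade1}
Let $L=\lceil\epsilon w\rceil+1$. Some combination has value $2^{L+1}L\hat P_Cf_1(1)-2^{-L-1}\hat P_{\{1\}}f_1(\epsilon)$.
\end{lemma}
\begin{proof}
Use the president with magnitude $\epsilon$ and sign $s_0$, together with $2L$ citizens of magnitude $1$. Let $U=U_{2L,L}$ and $\theta=2^{-L-1}$. We have $\theta\le U^e\le2^L$ and $U^o=\varsigma U^e$. The following functions are nonnegative combinations of subcubes with margin at least $1$.
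\begin{enumerate}
\item $(1-s_0)U$, whose odd part is $(\varsigma-s_0)U^e$.
\item $(1+s_0)(1+\varsigma)(U^e-\theta)$, whose odd part is $(s_0+\varsigma)(U^e-\theta)$.
\item $2\cdot\one[S>0](2^LS-2U^e+\theta)$, whose odd part is $2^LS-\varsigma(2U^e-\theta)$. It is nonnegative because $S$ is even.
\end{enumerate}
The odd parts sum to $2^LS-\theta s_0$.
\end{proof}

\begin{lemma}\label{lem:trade2}
There is a constant $K$, depending only on $\epsilon$, such that some combination has value $\hat P_C(Kf_1(\epsilon)-f_1(1))$.
\end{lemma}
\begin{proof}
Use three citizens with magnitude $1$ and signs $a_0,a_1,a_2$, together with $N$ citizens with magnitude $\epsilon$ and signs $s$. Here $N$ is a large odd constant. Let $U=U_{N,2m}$ and $\theta=\min U^e$. The function $(1-a_0)U$ is a combination of subcubes with margin $1$, so its odd part $U^o-a_0U^e$ is available. We claim that
\[
\phi=(U^e-\theta)a_0+\frac{a_1+a_2}4+\frac S{2m-1}-U^o
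\]
is also available.

Uniformly in $s$, we have $U=(1+S/N)^{2m}+O(1/N)$. Hence $\theta=1+O(1/N)$, and both $U^e-\theta$ and $U^o$ are $O(|S|/N)$. Restricted to an antipodal pair $\{s,-s\}$, the function $\phi$ has the form
\[
c(a_0+\varsigma)+\frac{a_1+a_2}4+\lambda\varsigma,\qquad c\ge0,\quad\lambda=|S|\Big(\frac1{2m-1}+O\Big(\frac1N\Big)\Big).
\]
The restriction of $a_i+\varsigma$ to this pair is available, as it is the odd part of $(1+a_i)(1+\varsigma)$. For large $N$, we have two cases.
\begin{itemize}
\item $|S|\ge m$. Then $\lambda\ge1/2$, and $\varsigma$ is available on the pair because $\epsilon|S|\ge1$. We write
\[
\frac{a_1+a_2}4+\lambda\varsigma=\frac14(a_1+\varsigma)+\frac14(a_2+\varsigma)+\Big(\lambda-\frac12\Big)\varsigma.
\]
\item $|S|<m$. Then $0\le\lambda\le1/2$. The function $a_1+a_2$ is available on the pair, since it is the odd part of $(1+a_1)(1+a_2)$ and $2-\epsilon|S|\ge1$. We write
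\[
\frac{a_1+a_2}4+\lambda\varsigma=\frac\lambda2(a_1+\varsigma)+\frac\lambda2(a_2+\varsigma)+\Big(\frac14-\frac\lambda2\Big)(a_1+a_2).
\]
\end{itemize}
This proves the claim. Adding the two functions shows that $-\theta a_0+\frac{a_1+a_2}4+\frac S{2m-1}$ is available. The corresponding value is $\hat P_C\big(\frac N{2m-1}f_1(\epsilon)-(\theta-\frac12)f_1(1)\big)$, and we divide by $\theta-\frac12>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bias2}]
Add $2^{L+1}L$ times the combination of Lemma~\ref{lem:trade2} to that of Lemma~\ref{lem:trade1}. The result has value
\[
\big(2^{L+1}LK\hat P_C-2^{-L-1}\hat P_{\{1\}}\big)f_1(\epsilon).
\]
A citizen is pivotal only if the other citizens cancel the president exactly, so Hoeffding's inequality gives $\hat P_C\le e^{-\delta_0^2k/2}$. Also, $\hat P_{\{1\}}\ge1/2$ for large $k$. Since $L\le\delta_0^2k/5+2$, the coefficient of $f_1(\epsilon)$ is negative for large $k$. The point $(\epsilon,0,\dots,0)\in\cB$ has value $\hat P_{\{1\}}f_1(\epsilon)$. We add it with the weight which makes the total zero, and then normalize the weights.
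\end{proof}

\section{Conclusions}
We have shown that optimal rounding of the standard SDP can require unbounded dimension, even for a fixed boolean CSP, and that beating a random assignment can require dimension exponential in the arity. The predicates used for these results were built for the purpose and have large arity. Several questions remain.
\begin{enumerate}
\item Does a natural problem, such as MAX SAT or MAX NAE-SAT, need dimension greater than one? Our results do not settle Austrin's conjecture \cite{Aus} for arity two.
\item Suppose that a scheme may transform the vectors before projecting them, as $\cT$ does. Is finite dimension then always enough for the optimal ratio?
\item What is the best exponent that can replace $3$ in Theorem~\ref{thm:infinite}?
\item Does Theorem~\ref{thm:bias} extend to president weights between $(1-o(1))k$ and $k-4$?
\end{enumerate}

\begin{thebibliography}{99}
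\bibitem{Aus} P. Austrin. Towards sharp inapproximability for any 2-CSP. \emph{SIAM J. Comput.}, 2010.
\bibitem{AH} P. Austrin and J. H\aa stad. On the usefulness of predicates. \emph{ACM Trans. Comput. Theory}, 2013.
\bibitem{AM} P. Austrin and E. Mossel. Approximation resistant predicates from pairwise independence. \emph{Comput. Complexity}, 2009.
\bibitem{BLR} M. Blum, M. Luby, and R. Rubinfeld. Self-testing/correcting with applications to numerical problems. \emph{J. Comput. Syst. Sci.}, 1993.
\bibitem{BHPZ} J. Brakensiek, N. Huang, A. Potechin, and U. Zwick. On the mysteries of MAX NAE-SAT. In \emph{SODA}, 2021.
\bibitem{BHZ} J. Brakensiek, N. Huang, and U. Zwick. Tight approximability of MAX 2-SAT and relatives, under UGC. In \emph{SODA}, 2024.
\bibitem{BMMN} M. Braverman, K. Makarychev, Y. Makarychev, and A. Naor. The Grothendieck constant is strictly smaller than Krivine's bound. \emph{Forum Math. Pi}, 2013.
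\bibitem{GW} M. Goemans and D. Williamson. Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming. \emph{J. ACM}, 1995.
\bibitem{HP} N. Huang and A. Potechin. On the approximability of presidential type predicates. arXiv:1907.04451.
\bibitem{KTW} S. Khot, M. Tulsiani, and P. Worah. A characterization of strong approximation resistance. In \emph{STOC}, 2014.
\bibitem{KTWa} S. Khot, M. Tulsiani, and P. Worah. A characterization of approximation resistance. arXiv:1305.5500.
\bibitem{Kri} J.-L. Krivine. Constantes de Grothendieck et fonctions de type positif sur les sph\`eres. \emph{Adv. Math.}, 1979.
\bibitem{NR} A. Naor and O. Regev. Krivine schemes are optimal. \emph{Proc. Amer. Math. Soc.}, 2014.
\bibitem{NP} D. Nualart and G. Peccati. Central limit theorems for sequences of multiple stochastic integrals. \emph{Ann. Probab.}, 2005.
\bibitem{OW} R. O'Donnell and Y. Wu. An optimal SDP algorithm for Max-Cut, and equally optimal long code tests. In \emph{STOC}, 2008.
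\bibitem{OAI} OpenAI. The Unique Games Theorem. Preprint, github.com/openai/math, September 2026.
\bibitem{Pot} A. Potechin. On the approximation resistance of balanced linear threshold functions. arXiv:1807.04421.
\bibitem{Rag} P. Raghavendra. Optimal algorithms and inapproximability results for every CSP? In \emph{STOC}, 2008.
\bibitem{RS} P. Raghavendra and D. Steurer. How to round any CSP. In \emph{FOCS}, 2009.
\end{thebibliography}

\appendix
\section{Missing Proofs from Section 2}
\begin{proof}[Proof of Lemma~\ref{lem:hard}]
Fix $\epsilon>0$. We build the instance required by Theorem~\ref{thm:rag}. Partition the unit sphere of $\R^d$ into finitely many measurable cells of diameter at most $1/d$, so that the negative of each cell is a different cell. Pick a point $c_\Delta$ in each cell $\Delta$, with $c_{-\Delta}=-c_\Delta$.

The literals are the triples $(b,\Delta,m)$ with $b\in\{\pm b_1,\dots,\pm b_k\}$ and $m\in[d]$. The negation of $(b,\Delta,m)$ is $(-b,-\Delta,m)$. To sample a constraint, draw the Gaussians $g_1,\dots,g_k\in\R^d$ of the point $\zeta$ and independent uniform $m_1,\dots,m_k\in[d]$. Then apply $P$ to the literals $(b_i,\Delta(g_i),m_i)$, where $\Delta(g)$ is the cell of $g/\|g\|$.

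Given an assignment, let $\psi(b,g)$ be the average over $m$ of the value of $(b,\Delta(g),m)$, and let $\psi$ be zero for all other $b$. This function is odd, and the value of the assignment is $P[\psi,\zeta]\le r_P$.

Give the literal $(b,\Delta,m)$ the vector $bv_0+\sqrt{1-b^2}\,c_\Delta$, where $v_0$ is orthogonal to $\R^d$. As $d\to\infty$, with probability $1-o(1)$ a constraint has distinct variables and its point is within $o(1)$ of $\zeta$. Delete the other constraints and renormalize, so that $\OPT\le r_P+o(1)$.

Finally, replace the Gram matrix $B$ of $v_0$ and the variables by $(1-\epsilon)B+\epsilon I$. Each constraint now has the point $(1-\epsilon)\zeta+\epsilon\zeta''$ with $\zeta''=o(1)$. Since $\ALL_k$ contains a neighborhood of the origin, the SDP value is at least $1-\epsilon$ for large $d$.
\end{proof}

\section{Proof of Lemma~\ref{lem:embed}}
Let $M=2^a$, let $n=M(2^q-1)$ be the number of auxiliary variables, and let $k=n+O(1)$ be the arity. We call the $M$ variables with a given $\sigma$ a \emph{class}. The predicate is the sum of two functions with disjoint supports. The first produces the desired Fourier coefficients. The second adds the codewords without disturbing them.

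\paragraph{Reserved variables.}
Let $m=\max(m_0,a+q+2)$. We reserve the following disjoint sets of auxiliary variables.
\begin{itemize}
\item The eight variables in $p_1,\dots,p_4$.
\item Six variables $x_{\tau_1,0},\dots,x_{\tau_6,0}$, where the $\tau_i$ are distinct and sum to zero. Let $\pi$ be their product. Every codeword has $\pi=1$.
\item Another $m$ groups of six variables. We read the $m$ products of these groups as the binary digits of an integer $e\in\{0,\dots,2^m-1\}$.
\end{itemize}
If $C_0$ is large, at most $|G|/5$ elements of $G$ are reserved or have $\sigma=0$. Each nonzero $\xi$ splits $G$ into $|G|/2$ pairs with sum $\xi$, and at least two of these pairs avoid all such elements. We can therefore choose a linearity test $C$ on unreserved variables.

\paragraph{The main part.}
Let $T=\frac12+\frac C{4|G|}+Q$. Its values are multiples of $2^{-m}$ in $[0,1]$. Define
\[
P_{\mathrm{main}}=\one[\ell=2]\cdot\frac{1-\pi}2\cdot\one[e<2^mT].
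\]
The three factors depend on disjoint sets of variables. The first equals $\frac14+\frac\ell8$ plus products of at least three of the $p_j$. The third equals $T$ plus monomials which contain a whole group of six reserved variables. Hence, up to monomials with at least six auxiliary variables, $P_{\mathrm{main}}$ equals
\[
\frac1{16}+\frac\ell{32}+\frac C{32|G|}+\frac Q8+\frac{\ell Q}{16}.
\]

\paragraph{Adding the codewords.}
The group $\F_2^q$ acts freely on the auxiliary assignments, with $\beta$ multiplying class $\sigma$ by $(-1)^{\sigma\cdot\beta}$. This action preserves $\pi$ and all products of two variables from the same class. Every other monomial of degree $1$ or $2$ averages to zero on each orbit. The codewords with a given $\alpha$ form one orbit.

Let $N=2^{M+1}$. A \emph{list} is a sequence of $N$ auxiliary assignments with the following properties.
\begin{itemize}
\item For $j\in[4]$, class $\sigma_j$ takes each value with $p_j=1$ three times and each value with $p_j=-1$ once.
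\item Every other class takes each value in $\{-1,1\}^M$ twice.
\end{itemize}
On a list, each $p_j$ averages to $1/2$, and every other product of two variables from the same class averages to $0$.

The values of different classes can be ordered independently, and each $p_j$ is negative $N/4$ times. So there is a \emph{plain} list, in which every entry has exactly one negative $p_j$. For each $\alpha$ there is also an \emph{$\alpha$-list}. It starts with the codeword for $(0,\alpha)$, which has two negative $p_j$, and the other $N-2$ negative values occur in distinct later entries.

For each value of $y$, take an $\alpha$-list for every $\alpha$ with $y(\alpha)=y$, and add plain lists until there are $2^a$ lists in total. In any entry other than the initial codewords, we may negate whole classes without changing the products within a class. Doing so, each entry can be moved to any of $2^{2^q-q-2}$ different orbits with $\pi=1$. This number exceeds $2^aN$ if $C_0$ is large. We can therefore arrange that all $2^aN$ entries have $\pi=1$ and lie in distinct orbits.

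Let $P_{\mathrm{code}}(y,\cdot)$ be the indicator of the union of these orbits. Its support contains all codewords, and every other point of the support has $\ell\ge2$. For every $y$ its density is $\eta=2^{a+q-n}N$, and its part of degree at most two in $x$ is $\eta(1+\ell/2)$. Thus $P_{\mathrm{code}}$ equals $\eta(1+\ell/2)$ plus monomials with at least three auxiliary variables, each with coefficient at most $\eta$ in absolute value.

\paragraph{The predicate.}
Let $P=P_{\mathrm{main}}+P_{\mathrm{code}}$. The two parts are supported on $\pi=-1$ and on $\pi=1$, so $P$ is a predicate. Items 1 and 2 hold with
\[
r=\frac1{16}+\eta,\qquad c_1=\frac1{32}+\frac\eta2,\qquad c_2=\frac1{32|G|}.
\]
The degree $4$ monomials of $J$ all come from $P_{\mathrm{code}}$, so their coefficients have total absolute value at most $k^4\eta$. Since $\eta$ is exponentially small in $|G|$, this is at most $c_2/6$ if $C_0$ is large. This proves item 3. \qed

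\end{document}
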